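\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

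\title[Extensions of $L_{sl_2}(k,0)$ and preunitary VOAs: a short proof]{A short proof of the classification of extensions of $L_{sl_2}(k,0)$ and of preunitary vertex operator algebras with $c<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification theorems of Dong and Lin for extensions of $L_{sl_2}(k,0)$ and for preunitary vertex operator algebras with central charge $c<1$ are given a short proof. One polynomial inequality shows that an exceptional extension of $L_{sl_2}(k,0)$ contains new vectors of weight one, and the exceptional cases of both theorems are then read off from the simple Lie algebras of rank two. No classification of modular invariants or of fusion graphs is used.
\end{abstract}
\maketitle

\section{Introduction}

Unitary chiral conformal field theories with central charge $c<1$ are completely known. Kawahigashi and Longo \cite{KL} listed the conformal nets, and Dong and Lin \cite{DL} treated vertex operator algebras. Dong and Lin first determined the extensions of $L_{sl_2}(k,0)$. These are simple current extensions, with two exceptions at $k=10,28$. They then determined the simple, self dual, preunitary vertex operator algebras of CFT type with $c<1$. These are the Virasoro vertex operator algebras $L(c_m,0)$ and their simple current extensions, with four exceptions at $m=9,10,27,28$. We give a short proof of both results, including existence and uniqueness (Theorems \ref{main1} and \ref{main2}).

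The proofs known to us first produce a list of candidates and then examine its members. In \cite{DL} and \cite{KL} the list comes from the classification of modular invariants \cite{CIZ}. Dong and Lin discard the types $D_{\rm odd}$ and $E_7$, construct the exceptional Virasoro extensions as cosets and as mirror extensions, and prove uniqueness by separate arguments. The result for nets can now also be transported to vertex operator algebras \cite{Gu}, \cite{CGGH}. For $sl_2$ there are two further approaches. Kirillov and Ostrik \cite{KO} attach a graph to an extension and go through the graphs of norm less than $2$. Gannon \cite{G} uses the Galois symmetry of modular data to leave finitely many levels, which are then sieved.

Our proof needs no such list. Let $L_{sl_2}(k,2d)$ be the first nonvacuum summand of an extension $U$, and suppose that it is not the simple current. We show directly that its conformal weight is less than $2$, hence equal to $1$ (Proposition \ref{weightone}). Then $U_1$ is a simple Lie algebra larger than $sl_2$, and its rank is $2$ because the central charge is less than $3$. This gives the two exceptional levels and the uniqueness of the two extensions together. For $L(c_m,0)$, a short argument with fusion rules puts every extension on one edge of the Kac table (Proposition \ref{edge}). On that edge the problem is the same as for $sl_2$, so no further construction or uniqueness proof is required.

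Several ingredients have earlier sources. The observation that small modules stay simple under induction is Ocneanu's; see \cite{S} and \cite[Lemma 4.1]{G}. Lemma \ref{vanish} is a special case of the results on local modules in \cite[Section 4]{KO}, and the positivity that we combine with it is \cite[(1.2)]{G}. We include direct proofs of these three facts. Our test polynomial is of the kind used to prove the separation theorems for Gauss quadrature \cite[Chapter III]{Sz}. Recognizing $G_2$ in the weight one space, once the level and the decomposition are known, goes back to \cite{KO} and is also done in \cite{DL}. Transferring algebras from $sl_2$ to an edge of the Kac table is an idea from \cite{KL}, and Proposition \ref{edge} is related to the description of algebras in a product of categories in \cite[Theorem 3.6]{DNO}. What we believe to be new is the a priori bound on the conformal weight and the resulting route to the two theorems.

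Section 2 contains the general theory that we use. Section 3 treats $L_{sl_2}(k,0)$, and Section 4 deduces the classification for $c<1$.

\section{Preliminaries}

\subsection{Vertex operator algebras}
Our terminology follows \cite{LL}. A vertex operator algebra $U$ is of \emph{CFT type} if $U=\C\vac\oplus U_1\oplus U_2\oplus\cdots$. It is \emph{preunitary} if it has a positive definite Hermitian form for which $L(r)^*=L(-r)$ for all $r$. By an \emph{extension} of $V$ we always mean a simple vertex operator algebra of CFT type which contains $V$ as a subalgebra and has the same conformal vector $\w$. Two extensions are \emph{equivalent} if some isomorphism between them is the identity on $V$.

In this section $V$ is $L_{sl_2}(k,0)$ with $k\geq1$, or $L(c_m,0)$ with $m\geq1$. These algebras are rational and $C_2$-cofinite, and their irreducible modules and fusion rules are given in \cite{FZ}, \cite{W}. The category $\cc_V$ of $V$-modules is a modular tensor category whose $S$-matrix is that of the characters \cite{H}. We write $\ot$, $\I$, $c_{X,Y}$ and $\theta=e^{2\pi iL(0)}$ for its tensor product, unit, braiding and twist, and we suppress associators. The double braiding is
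\begin{equation}\label{balance}
c_{Y,X}c_{X,Y}=\theta_{X\ot Y}(\theta_X^{-1}\ot\theta_Y^{-1}).
\end{equation}
Every irreducible $V$-module is self dual and has positive categorical dimension, and all except $V$ have positive conformal weight.

An extension $U$ of $V$ is automatically self dual. Indeed, $V$ has a complementary $V$-submodule in $U$ and $U_0\subset V$, so $L(1)U_1=L(1)V_1=0$. By \cite{L1}, $U$ has a nonzero invariant bilinear form, which is nondegenerate because $U$ is simple. In particular, on the Lie algebra $U_1$ with bracket $[x,y]=x_0y$, the symmetric invariant form defined by $(x,y)\vac=x_1y$ is nondegenerate.

\subsection{Algebras in the category of $V$-modules}
We refer to \cite{BK} and \cite{KO} for the language used here.

\begin{definition}
Let $A$ be a commutative associative algebra in a ribbon fusion category, with product $\mu$ and unit $\iota$. We call $A$ \emph{condensable} if $\theta_A=\id$, $\dim\Hom(\I,A)=1$, and the pairing $e_A=\varepsilon\mu$ is nondegenerate. Here $\varepsilon:A\to\I$ is defined by $\varepsilon\iota=\id$.
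\end{definition}

The radical of $e_A$ is the largest proper ideal of $A$, so the last condition says that $A$ is simple.

\begin{theorem}\label{dictionary}
{\rm(1)} {\rm\cite[Theorem 3.2]{HKL}} Equivalence classes of extensions of $V$ correspond bijectively to isomorphism classes of condensable algebras in $\cc_V$. The correspondence preserves the underlying $V$-module.

{\rm(2)} {\rm\cite[Theorem 3.3]{KO}} If $A\in\cc_V$ is condensable, the category of left $A$-modules in $\cc_V$ is semisimple.
\end{theorem}

We identify an extension with its algebra. Fix a condensable algebra $A\in\cc_V$, and write $F(X)=A\ot X$ for the free $A$-module on $X$. Since all objects are self dual,
\begin{equation}\label{reciprocity}
\Hom_A(F(X),F(Y))\cong\Hom(X,A\ot Y)\cong\Hom(X\ot Y,A).
\end{equation}
In particular, $F(X)$ is simple if and only if $\dim\Hom(X\ot X,A)=1$.

\begin{lemma}\label{vanish}
If $F(X)$ is simple and the endomorphism $R=c_{X,A}c_{A,X}$ of $A\ot X$ is not a scalar, then $\tr R=0$.
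\end{lemma}

\begin{proof}
Let $i_A:\I\to A\ot A$ be the copairing dual to $e_A$, and put $\Delta=(\mu\ot\id)(\id\ot i_A):A\to A\ot A$. By associativity, $\Delta$ is left $A$-linear and is the transpose of $\mu$ with respect to $e_A$. Transposing $\mu c_{A,A}=\mu$ gives $c_{A,A}\Delta=\Delta$.

On a product of three objects, let $\sigma_1$ braid the first two factors and $\sigma_2$ the last two. The endomorphisms
\[
T_\pm=(\mu\ot\id_X)\,\sigma_2^{\pm2}\,(\Delta\ot\id_X)
\]
of $F(X)$ are composites of $A$-linear maps, so they are scalars. Naturality gives $R(\mu\ot\id_X)=(\mu\ot\id_X)\sigma_2\sigma_1^2\sigma_2$, and the braid relation gives $\sigma_2\sigma_1^2\sigma_2^{-1}=\sigma_1^{-1}\sigma_2^2\sigma_1$. Therefore
\[
RT_-=(\mu\ot\id_X)\,\sigma_1^{-1}\sigma_2^2\sigma_1\,(\Delta\ot\id_X)=T_+.
\]
Since $R$ is not a scalar, $T_-=T_+=0$. Hence
\[
0=(\varepsilon\ot\id_X)T_+(\iota\ot\id_X)=(e_A\ot\id_X)(\id_A\ot R)(i_A\ot\id_X).
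\]
The right side is the partial trace of $R$ over $A$, because $\theta_A=\id$ and $c_{A,A}i_A=i_A$.
\end{proof}

\subsection{Categories with $sl_2$ fusion rules}
Let $\cd$ be a braided fusion category with simple objects $X_0=\I,X_1,\dots,X_k$. We say that $\cd$ has \emph{level $k$ fusion rules} if
\begin{equation}\label{fusion}
X_i\ot X_j\cong X_{|i-j|}\oplus X_{|i-j|+2}\oplus\cdots\oplus X_{\min(i+j,\,2k-i-j)}.
\end{equation}
The basic example is the category $\cc_k$ of $L_{sl_2}(k,0)$-modules. The $X_j$ with $j$ even span a fusion subcategory $\cd^{\ev}$. For $k\geq2$, let $\beta(\cd)$ be the scalar by which $c_{X_1,X_1}$ acts on the summand $X_2$. We use the standard Temperley--Lieb presentation of $\cd$; see \cite[Proposition 8.2.6]{FK} and \cite[Section 1]{EM}.

\begin{theorem}\label{TL}
Let $\cd$ have level $k\geq2$ fusion rules, and let $\beta=\beta(\cd)$. Then $\cd$ is the Temperley--Lieb category generated by $X_1$, with loop value $-\beta^2-\beta^{-2}$, with the $(k+1)$-st Jones--Wenzl projection set to zero, and with braiding $\beta\,\id+\beta^{-1}({\cup}\circ{\cap})$. In particular, $k$ and $\beta$ determine $\cd$ up to a braided equivalence preserving the labels $j$.
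\end{theorem}

\begin{corollary}\label{even}
The numbers $k$ and $\beta(\cd)^4$ determine $\cd^{\ev}$ up to a braided equivalence preserving the labels.
\end{corollary}

\begin{proof}
The nontrivial simple object $Z$ of $\cc_1$ has conformal weight $1/4$, and $Z\ot Z\cong\I$. By \eqref{balance}, $c_{Z,Z}$ is a primitive fourth root of unity. In the Deligne product $\cd\boxtimes\cc_1$, the objects $X_j\boxtimes Z^{\ot j}$ span a category with level $k$ fusion rules. Its even part is $\cd^{\ev}$ and its invariant is $c_{Z,Z}\beta(\cd)$. So $\beta$ can be multiplied by any fourth root of unity without changing the even part, and Theorem \ref{TL} applies.
\end{proof}

If $\cd\subset\cc_V$ and $h(X)$ denotes the conformal weight of $X$, then \eqref{balance} gives
\begin{equation}\label{beta}
\beta(\cd)^4=e^{2\pi i(2h(X_2)-4h(X_1))}.
\end{equation}

\section{Extensions of $L_{sl_2}(k,0)$}

In this section $V=L_{sl_2}(k,0)$ and $n=k+2$. If $k=0$ then $\w=0$, and the only extension is $\C\vac$. So let $k\geq1$. The central charge is $3k/n$. The irreducible modules $X_j=L_{sl_2}(k,j)$, $0\leq j\leq k$, satisfy \eqref{fusion}. Their conformal weights and $S$-matrix are
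\[
h_j=\frac{j(j+2)}{4n},\qquad S_{jl}=\sqrt{\frac2n}\,\sin\frac{(j+1)(l+1)\pi}{n}.
\]
The matrix $S$ is symmetric and orthogonal, and the trace of the double braiding on $X_j\ot X_l$ is $S_{jl}/S_{00}$.

\subsection{Realization of the extensions of types $D$, $E_6$ and $E_8$}
These examples are well known; see \cite{DLM}, \cite{L2} and \cite{SW}.

\begin{proposition}\label{exist}
If $4\mid k$, then $X_0\oplus X_k$ is an extension of $V$. Moreover, $L_{B_2}(1,0)$ is an extension of $L_{sl_2}(10,0)$, and $L_{G_2}(1,0)$ is an extension of $L_{sl_2}(28,0)$.
\end{proposition}

\begin{proof}
If $4\mid k$, the invertible object $X_k$ has dimension $1$ and twist $1$, so its self-braiding is trivial. Thus $X_0$ and $X_k$ span a copy of the representation category of $\Z/2\Z$, and we take the algebra of functions on this group.

The principal $sl_2$-subalgebras of $B_2$ and $G_2$ have Dynkin indices $10$ and $28$. In the level one vertex operator algebras they generate $L_{sl_2}(10,0)$ and $L_{sl_2}(28,0)$. The subalgebra and the ambient algebra have the same central charge, $5/2$ in the first case and $14/5$ in the second. The difference of their conformal vectors gives a unitary Virasoro representation of central charge zero, so it vanishes \cite{GKO}.
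\end{proof}

\subsection{The first nonvacuum summand}
Let $U=\bigoplus_j a_jX_j$ be an extension of $V$ with $U\neq V$. Then $a_0=1$. If $a_j\neq0$, then $h_j$ is an integer, so $j$ is even. Let $2d$ be the least positive index with $a_{2d}\neq0$. The number
\[
h_{2d}=\frac{d(d+1)}{n}
\]
is a positive integer. As $n\geq3$, we have $d\geq2$. The next result is the main step of the paper.

\begin{proposition}\label{weightone}
If $2d<k$, then $h_{2d}=1$.
\end{proposition}

\begin{proof}
Let $P_j$ be the monic polynomial of degree $j$ with $P_j(2\cos t)=\sin((j+1)t)/\sin t$. For $0\leq l\leq k$ and a real polynomial $f$, put
\[
x_l=2\cos\frac{(l+1)\pi}{n},\qquad w_l=S_{0l}\sum_j a_jS_{jl},\qquad \varphi(f)=\sum_{l=0}^k w_lf(x_l).
\]
Since $P_j(x_l)=S_{jl}/S_{0l}$ and $S$ is orthogonal, $\varphi(P_j)=a_j$ for $0\leq j\leq k$.

\emph{Step 1: $w_0>0$, and $w_l\geq0$ for all $l$.}
The first claim holds because all $S_{j0}$ are positive. For each $l$, the map $X_j\mapsto P_j(x_l)$ respects the fusion rules \eqref{fusion}. So \eqref{reciprocity} gives, for $0\leq i,j\leq k$,
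\[
\varphi(P_iP_j)=\dim\Hom(X_i\ot X_j,U)=\dim\Hom_U(F(X_i),F(X_j)).
\]
By semisimplicity these numbers form a Gram matrix. Hence $\varphi(g^2)\geq0$ for every real polynomial $g$ of degree at most $k$. Taking $g$ equal to $1$ at $x_l$ and to $0$ at the other $k$ points gives $w_l\geq0$.

\emph{Step 2: $w_l=0$ for $0<l<d$.}
The summands of $X_l\ot X_l$ have labels less than $2d$, so $F(X_l)$ is simple by \eqref{reciprocity}. Put $j=2d-l$. Since $l>0$ and $2d<k$, the product $X_{2d}\ot X_l$ contains both $X_j$ and $X_{j+2}$. The difference $h_{j+2}-h_j=(j+2)/n$ lies strictly between $0$ and $1$. By \eqref{balance}, the double braiding on $U\ot X_l$ is not a scalar. Lemma \ref{vanish} now gives
\begin{equation}\label{gap}
\sum_j a_jS_{jl}=0\qquad(0<l<d).
\end{equation}

\emph{Step 3: the test polynomial.}
The two largest zeros of $P_d$ are $\xi_1=2\cos\frac{\pi}{d+1}$ and $\xi_2=2\cos\frac{2\pi}{d+1}$. Write $P_d=(x-\xi_1)(x-\xi_2)q$, and put
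\[
f=qP_d=(x-\xi_1)(x-\xi_2)q^2.
\]
The polynomial $q$ is a combination of $P_0,\dots,P_{d-2}$, and $P_iP_d=P_{d-i}+P_{d-i+2}+\cdots+P_{d+i}$ for $i\leq d$. So $f$ is a combination of $P_2,P_3,\dots,P_{2d-2}$. By the choice of $d$, we get $\varphi(f)=0$.

Suppose that $h_{2d}\geq2$. Then $(d+1)^2>2n$, that is, $\frac{d+1}{n}>\frac{2}{d+1}$. For $l\geq d$ this gives $x_l<\xi_2$, and so $f(x_l)\geq0$. Also $n>d+1$ gives $x_0>\xi_1$, and so $f(x_0)>0$. Steps 1 and 2 now yield $\varphi(f)\geq w_0f(x_0)>0$, a contradiction.
\end{proof}

\subsection{Classification of extensions of $L_{sl_2}(k,0)$}
It remains to identify the Lie algebra $U_1$.

\begin{theorem}\label{main1}
Let $k\geq1$. Up to equivalence, the extensions of $L_{sl_2}(k,0)$ other than $L_{sl_2}(k,0)$ itself are the following, with exactly one in each case:
\begin{enumerate}
\item $X_0\oplus X_k$, for $4\mid k$;
\item $L_{B_2}(1,0)=X_0\oplus X_6$, for $k=10$;
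\item $L_{G_2}(1,0)=X_0\oplus X_{10}\oplus X_{18}\oplus X_{28}$, for $k=28$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence is Proposition \ref{exist}. Let $U$, $a_j$ and $d$ be as in Section 3.2.

Suppose first that $2d=k$. Then $h_k=k/4$ is an integer. Since $X_k\ot X_k\cong X_0$, both $F(X_k)$ and $F(X_0)$ are simple, and $a_k=1$ by \eqref{reciprocity}. The product of $U$ is determined by its restriction to $X_k\ot X_k$, a nonzero vector in the one-dimensional space $\Hom(X_k\ot X_k,U)$. Rescaling $X_k$ by $t$ multiplies this vector by $t^2$. So $U$ is unique, and we have case (1).

From now on let $2d<k$. By Proposition \ref{weightone}, $k+2=d(d+1)$, and then $2d<k$ forces $d\geq3$. As $h_j$ increases with $j$, the Lie algebra $\g=U_1$ decomposes under $sl_2=V_1$ as
\[
\g=sl_2\oplus\p,\qquad \dim\g=3+a_{2d}(2d+1)\geq10,
\]
where $\p$ is a sum of irreducible modules of dimension $2d+1$. The two isotypic components $sl_2$ and $\p$ are orthogonal.

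\emph{The Lie algebra $\g$ is simple.} An ideal $J$ is an $sl_2$-submodule, so it contains $sl_2$ or lies in $\p$. In the first case it contains $[sl_2,\g]=\g$. In the second case $(J,\g)=([sl_2,J],\g)=(sl_2,[J,\g])=0$, so $J=0$.

\emph{The vertex subalgebra $W$ generated by $\g$ is $L_\g(\kappa,0)$ for a positive integer $\kappa$} (compare \cite{DM}). It is a highest weight $\widehat{\g}$-module, whose level $\kappa$ is nonzero because the form on $\g$ is nonzero. The closed cone $\{x\in\g:(x_{-1})^{k+1}\vac=0\}$ is stable under the automorphisms $e^{y_0}$, $y\in\g$, hence under the adjoint group. It contains a root vector of $sl_2$. By Borel's fixed point theorem it contains a highest root vector of $\g$. Hence $W$ is integrable, so $\kappa$ is a positive integer and $W$ is irreducible \cite[Chapter 10]{K}.

\emph{We have $U=L_{B_2}(1,0)$ or $U=L_{G_2}(1,0)$.} Both $\w\in V\subset W$ and the Sugawara vector $\w_\g$ of $W$ make every $x\in\g$ primary of weight one. So $\w-\w_\g\in W_2$ is killed by all $x_r$ with $r\geq0$. As $W$ is irreducible, $\w=\w_\g$. Comparing central charges,
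\[
3>\frac{3k}{k+2}=\frac{\kappa\dim\g}{\kappa+h^\vee}\geq\frac{\dim\g}{1+h^\vee}\geq\rank\g.
\]
The last inequality holds because the Coxeter number $\dim\g/\rank\g-1$ is at least the dual Coxeter number $h^\vee$. A simple Lie algebra of rank at most $2$ and dimension at least $10$ is $B_2$ or $G_2$. The corresponding central charges $10\kappa/(\kappa+3)$ and $14\kappa/(\kappa+4)$ are less than $3$ only for $\kappa=1$. Thus
\[
(\g,k,d)=(B_2,10,3)\quad\text{or}\quad(G_2,28,5),
\]
and $a_{2d}=1$ in both cases. The nonvacuum irreducible $W$-modules have conformal weights $1/2$ and $5/16$ for $B_2$, and $2/5$ for $G_2$. None of them can occur in $U$, and $\dim U_0=1$, so $U=W$.

\emph{The extension is unique.} Under $sl_2$, the Lie algebra $\g$ has $2=\rank\g$ irreducible summands. So this $sl_2$ is principal, and all principal $sl_2$-triples are conjugate \cite{Ko}. Automorphisms of $\g$ lift to $L_\g(1,0)$, and $V$ is generated by $sl_2$. Hence $U$ is equivalent to the extension in Proposition \ref{exist}.

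Finally we check the decompositions. For $k=10$, the weight $h_j$ is an integer only for $j=0,6$. For $k=28$ it is an integer only for $j=0,10,18,28$, and \eqref{gap} with $l=1$ reads
\[
a_{28}-1=\rho\,(1-a_{18}),\qquad \rho=\frac{\sin(4\pi/15)}{\sin(\pi/15)}\in(3,4).
\]
The only solution in nonnegative integers is $a_{18}=a_{28}=1$.
\end{proof}

\begin{remark}
The proof accounts for the exceptional levels: they are given by $k+2=d(d+1)$, where $d=3,5$ are the largest exponents of $B_2$ and $G_2$.
\end{remark}

\section{Preunitary vertex operator algebras with central charge $c<1$}

For $m\geq0$, $1\leq r\leq m+1$ and $1\leq s\leq m+2$, let
\[
c_m=1-\frac{6}{(m+2)(m+3)},\qquad h^m_{r,s}=\frac{(r(m+3)-s(m+2))^2-1}{4(m+2)(m+3)}.
\]
Fix $m\geq1$. We recall the following facts from \cite{W}. The irreducible $L(c_m,0)$-modules are the $L_{r,s}=L(c_m,h^m_{r,s})$, and the only isomorphisms among them are $L_{r,s}\cong L_{m+2-r,m+3-s}$. The modules $L_{i+1,1}$ have level $m$ fusion rules, the modules $L_{1,j+1}$ have level $m+1$ fusion rules, and $L_{r,1}\ot L_{1,s}\cong L_{r,s}$. We call these two families the \emph{edges} of the Kac table.

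We name the edges by parity. Write $\{m,m+1\}=\{k,k'\}$ with $k$ even and $k'$ odd, and put $\eta=k'-k=\pm1$. Let $M_0,\dots,M_k$ be the edge of level $k$, and let $N_0,\dots,N_{k'}$ be the edge of level $k'$. They span fusion subcategories $\cm$ and $\cn$. Since $M_i\ot N_j\cong M_{k-i}\ot N_{k'-j}$ and $k'$ is odd, every irreducible module is $M_i\ot N_j$ for a unique pair $(i,j)$ with $j$ even. The formula for $h^m_{r,s}$ becomes
\begin{equation}\label{weights}
h(M_i\ot N_j)=\frac{(i-j)^2}{4}+\eta\,\frac{i(i+2)}{4(k+2)}-\eta\,\frac{j(j+2)}{4(k'+2)},
\end{equation}
valid for all $0\leq i\leq k$ and $0\leq j\leq k'$.

\subsection{Realization of extensions on an edge}
Existence and uniqueness on an edge both come from Section 3.

\begin{proposition}\label{transfer}
Equivalence classes of extensions of $L(c_m,0)$ which lie in $\cm^{\ev}$ correspond bijectively to equivalence classes of extensions of $L_{sl_2}(k,0)$. Under this bijection $\bigoplus_i a_iM_i$ corresponds to $\bigoplus_i a_iL_{sl_2}(k,i)$. The same holds for $\cn^{\ev}$ and $L_{sl_2}(k',0)$.
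\end{proposition}

\begin{proof}
By \eqref{beta} and \eqref{weights},
\[
\beta(\cc_k)^4=e^{2\pi i/(k+2)},\qquad \beta(\cm)^4=e^{2\pi i\eta/(k+2)}.
\]
Reversing the braiding inverts $\beta$. So Corollary \ref{even} gives a label-preserving tensor equivalence $\cm^{\ev}\simeq\cc_k^{\ev}$ which preserves or reverses the braiding. It preserves commutativity of algebras in either case, since $\mu c_{A,A}=\mu$ is equivalent to $\mu c_{A,A}^{-1}=\mu$. It also preserves triviality of the twist, since $h(M_i)\equiv\eta h_i \pmod{\Z}$ for even $i$. Hence it matches the condensable algebras on the two sides. Every extension of $L_{sl_2}(k,0)$ lies in $\cc_k^{\ev}$, so Theorem \ref{dictionary} gives the claim.

For $\cn$ and $k'\geq3$ the same argument applies with $-\eta$ in place of $\eta$. For $k'=1$ both even parts are trivial.
\end{proof}

\subsection{Reduction to one edge}
The edge of odd level carries no proper extension. We use this to exclude all summands away from the other edge.

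\begin{proposition}\label{edge}
Every extension $U$ of $L(c_m,0)$ lies in $\cm^{\ev}$.
\end{proposition}

\begin{proof}
Let $B$ be the sum of the irreducible submodules of $U$ that belong to $\cn^{\ev}$. It is a subalgebra, because $\cn^{\ev}$ is closed under $\ot$. It is condensable, because distinct isotypic components of $U$ are orthogonal for $e_U$. Since $k'$ is odd, Proposition \ref{transfer} and Theorem \ref{main1} give $B=\I$. As $N_j\ot N_j$ lies in $\cn^{\ev}$, it follows from \eqref{reciprocity} that every $F(N_j)$ is simple.

Write $X\prec Y$ if $F(X)$ is a direct summand of $F(Y)$. This relation is preserved by tensoring with any object $Z$, since $F(X\ot Z)=F(X)\ot Z$.

Suppose that $U$ contains $M_i\ot N_j$ with $j>0$ even. By \eqref{reciprocity} there is a nonzero map from the simple module $F(N_j)$ to $F(M_i)$, so $N_j\prec M_i$. Since $0<j<k'$, the product $N_j\ot N_j$ contains $N_2$. Thus
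\[
N_2\prec N_j\ot N_j\prec M_i\ot N_j\cong N_j\ot M_i\prec M_i\ot M_i.
\]
By \eqref{reciprocity} again, $\Hom(N_2\ot M_i\ot M_i,U)\neq0$. So $U$ contains some $M_t\ot N_2$, whose conformal weight must be an integer. Multiplying \eqref{weights} by $4(k+2)$ then shows that $k'+2$ divides $8(k+2)$. This is impossible, as $k'+2\geq3$ is odd and coprime to $k+2$.

So $U$ lies in $\cm$. For odd $i$ the integer $4(k+2)h(M_i)=(k+2)i^2+\eta\,i(i+2)$ is odd, so $h(M_i)\notin\Z$. Hence $U$ lies in $\cm^{\ev}$.
\end{proof}

\subsection{Classification of preunitary vertex operator algebras}
The second theorem now follows from the first.

\begin{theorem}\label{main2}
Let $U$ be a simple preunitary vertex operator algebra of CFT type with central charge $c<1$. As a module for the Virasoro algebra, $U$ is one of the following:
\begin{enumerate}
\item $L(c_m,0)$, with $m\geq0$;
\item $L(c_m,0)\oplus L(c_m,h^m_{1,m+2})$, with $m>0$ and $m\equiv0,3\pmod 4$;
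\item $L(c_9,0)\oplus L(c_9,h^9_{1,7})$;
\item $L(c_{10},0)\oplus L(c_{10},h^{10}_{7,1})$;
\item $L(c_{27},0)\oplus L(c_{27},h^{27}_{1,11})\oplus L(c_{27},h^{27}_{1,19})\oplus L(c_{27},h^{27}_{1,29})$;
\item $L(c_{28},0)\oplus L(c_{28},h^{28}_{11,1})\oplus L(c_{28},h^{28}_{19,1})\oplus L(c_{28},h^{28}_{29,1})$.
\end{enumerate}
Conversely, each of these modules underlies a simple vertex operator algebra, unique up to isomorphism. This algebra is preunitary, self dual and of CFT type.
\end{theorem}

\begin{proof}
The subalgebra of $U$ generated by $\w$ is a unitary highest weight module for the Virasoro algebra. So it is irreducible, and by \cite{FQS} it is $L(c_m,0)$ for some $m\geq0$. If $m=0$, then $\w=0$ and $U=U_0=L(c_0,0)$. Otherwise $U$ is an extension of $L(c_m,0)$ with $m\geq1$.

By Propositions \ref{edge} and \ref{transfer}, the extensions of $L(c_m,0)$ correspond bijectively to those of $L_{sl_2}(k,0)$, where $k$ is the even member of $\{m,m+1\}$. The summand $L_{sl_2}(k,i)$ corresponds to $L(c_m,h^m_{i+1,1})$ if $k=m$, and to $L(c_m,h^m_{1,i+1})$ if $k=m+1$. Now apply Theorem \ref{main1}. The trivial extension gives (1). The levels divisible by $4$ give (2), since $h^m_{m+1,1}=h^m_{1,m+2}$. Level $10$ gives (3) and (4), and level $28$ gives (5) and (6). The bijection supplies existence and uniqueness in every case.

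These algebras are self dual by Section 2.1. They are preunitary because all the modules $L(c_m,h^m_{r,s})$ are unitary \cite{GKO}.
\end{proof}

\begin{remark}
By uniqueness, the algebras in (2)--(6) are the simple current extensions, cosets and mirror extensions that appear in \cite{DL}. Thus Theorems \ref{main1} and \ref{main2} contain the two main theorems of that paper. All these algebras are now known to be unitary \cite{CGGH}; this was not used above.
\end{remark}

\begin{thebibliography}{CGGH}

\bibitem[BK]{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on Tensor Categories and Modular Functors}, Univ. Lecture Ser. 21, Amer. Math. Soc., 2001.

\bibitem[CIZ]{CIZ} A. Cappelli, C. Itzykson and J.-B. Zuber, The A-D-E classification of minimal and $A_1^{(1)}$ conformal invariant theories, \emph{Comm. Math. Phys.} \textbf{113} (1987), 1--26.

\bibitem[CGGH]{CGGH} S. Carpi, T. Gaudio, L. Giorgetti and R. Hillier, Haploid algebras in $C^*$-tensor categories and the Schellekens list, \emph{Comm. Math. Phys.} \textbf{402} (2023), 169--212.

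\bibitem[DNO]{DNO} A. Davydov, D. Nikshych and V. Ostrik, On the structure of the Witt group of braided fusion categories, \emph{Selecta Math.} \textbf{19} (2013), 237--269.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Simple currents and extensions of vertex operator algebras, \emph{Comm. Math. Phys.} \textbf{180} (1996), 671--707.

\bibitem[DL]{DL} C. Dong and X. Lin, The extensions of $L_{sl_2}(k,0)$ and preunitary vertex operator algebra with central charges $c<1$, arXiv:1411.7081.

\bibitem[DM]{DM} C. Dong and G. Mason, Integrability of $C_2$-cofinite vertex operator algebras, \emph{Int. Math. Res. Not.} (2006), Art. ID 80468.

\bibitem[EM]{EM} C. Edie-Michell and S. Morrison, A field guide to categories with $A_n$ fusion rules, arXiv:1710.07362.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} \textbf{66} (1992), 123--168.

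\bibitem[FQS]{FQS} D. Friedan, Z. Qiu and S. Shenker, Details of the non-unitarity proof for highest weight representations of the Virasoro algebra, \emph{Comm. Math. Phys.} \textbf{107} (1986), 535--542.

\bibitem[FK]{FK} J. Fr\"ohlich and T. Kerler, \emph{Quantum Groups, Quantum Categories and Quantum Field Theory}, Lecture Notes in Math. 1542, Springer, 1993.

\bibitem[G]{G} T. Gannon, Exotic quantum subgroups and extensions of affine Lie algebra VOAs -- part I, arXiv:2301.07287.

\bibitem[GKO]{GKO} P. Goddard, A. Kent and D. Olive, Unitary representations of the Virasoro and super-Virasoro algebras, \emph{Comm. Math. Phys.} \textbf{103} (1986), 105--119.

\bibitem[Gu]{Gu} B. Gui, Q-systems and extensions of completely unitary vertex operator algebras, \emph{Int. Math. Res. Not.} (2022), 7550--7614.

\bibitem[H]{H} Y.-Z. Huang, Rigidity and modularity of vertex tensor categories, \emph{Commun. Contemp. Math.} \textbf{10} (2008), 871--911.

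\bibitem[HKL]{HKL} Y.-Z. Huang, A. Kirillov, Jr. and J. Lepowsky, Braided tensor categories and extensions of vertex operator algebras, \emph{Comm. Math. Phys.} \textbf{337} (2015), 1143--1159.

\bibitem[K]{K} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[KL]{KL} Y. Kawahigashi and R. Longo, Classification of local conformal nets. Case $c<1$, \emph{Ann. of Math.} \textbf{160} (2004), 493--522.

\bibitem[KO]{KO} A. Kirillov, Jr. and V. Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{sl}_2$ conformal field theories, \emph{Adv. Math.} \textbf{171} (2002), 183--227.

\bibitem[Ko]{Ko} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, \emph{Amer. J. Math.} \textbf{81} (1959), 973--1032.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Progr. Math. 227, Birkh\"auser, 2004.

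\bibitem[L1]{L1} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, \emph{J. Pure Appl. Algebra} \textbf{96} (1994), 279--297.

\bibitem[L2]{L2} H. Li, Extension of vertex operator algebras by a self-dual simple module, \emph{J. Algebra} \textbf{187} (1997), 236--267.

\bibitem[SW]{SW} A. N. Schellekens and N. P. Warner, Conformal subalgebras of Kac--Moody algebras, \emph{Phys. Rev. D} \textbf{34} (1986), 3092--3096.

\bibitem[S]{S} A. Schopieray, Level bounds for exceptional quantum subgroups in rank two, arXiv:1706.02265.

\bibitem[Sz]{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Colloq. Publ. 23, Amer. Math. Soc., 1975.

\bibitem[W]{W} W. Wang, Rationality of Virasoro vertex operator algebras, \emph{Int. Math. Res. Not.} (1993), 197--211.

\end{thebibliography}

\end{document}
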